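\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\div{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{On the necessity of conservation laws for convergence of Navier--Stokes Galerkin discretizations of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the divergence constraint is imposed weakly, different forms of the Navier--Stokes nonlinearity give Galerkin methods with different conservation laws. We prove that these laws decide whether the method converges at high Reynolds number. For Taylor--Hood elements of every degree on quadrilaterals and hexahedra, and of lowest degree on triangles, a form that conserves energy or momentum converges to all smooth periodic Euler flows if and only if it conserves both, that is, if and only if it is the EMAC form. For the other such forms the failure is universal. On one sequence of almost uniform meshes, every nonzero smooth flow is lost almost surely after a random perturbation of size $\exp(-h^{-1/2})$, and generic smooth data need no perturbation at all. We also show that the Gronwall factor $\exp(CT/\nu)$ of the classical error analysis is sharp. The cause is a violation of Liouville's theorem: these schemes expand phase space volume at a rate $1/h$ per unknown.
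\end{abstract}

\section{Introduction}

We study Galerkin approximations of the incompressible Navier--Stokes equations
\begin{equation}\label{nse}
u_t+(u\cdot\nabla)u+\nabla p-\nu\Delta u=0,\qquad \div u=0,\qquad u(0)=u_0,
\end{equation}
in a periodic box of dimension $d=2$ or $3$, at small or vanishing viscosity $\nu$. With standard mixed elements the computed velocity is only weakly solenoidal, so equivalent ways of writing the nonlinear term produce different schemes. Charnyi, Heister, Olshanskii and Rebholz \cite{CHOR} compared their conservation laws. The skew-symmetric form (SKEW) \cite{Temam} and the rotational form (ROT) keep energy and lose momentum. The conservative form (CONS) does the reverse. The form introduced in \cite{CHOR}, now called EMAC, keeps energy, momentum and angular momentum. Behind that work is a principle going back to Arakawa \cite{Arakawa}: a scheme that respects more conservation laws should be a better scheme.

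The published support for this principle consists mainly of upper bounds. The classical error estimate for SKEW carries a Gronwall factor $\exp(CT/\nu)$ or worse. Olshanskii and Rebholz \cite{OR} showed that EMAC does not need this factor, and remarked that for SKEW it appears unavoidable. Garc\'{\i}a-Archilla, John and Novo \cite{GJN} gave an EMAC estimate that is uniform in $\nu$. Such estimates also hold with divergence-free elements \cite{SLLL} or grad-div stabilization \cite{FGJN}. In the other direction, \cite{OR} observes that the momentum error bounds the velocity error from below, without showing that it stays away from zero, and \cite{SLLL} reports exponential error growth in Taylor--Hood computations. Related instabilities of conservative schemes are known for atmospheric models in rotational form \cite{HKRB} and for split forms of compressible flow \cite{GSH}. None of these works excludes that a sufficiently high polynomial degree makes every energy conserving form convergent.

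The purpose of this paper is to turn the principle into an equivalence theorem, valid at every degree. Among the forms that conserve energy or momentum, EMAC is the only convergent one (Theorem \ref{equiv}). The others fail for every nonzero smooth flow under superalgebraically small perturbations, and for generic smooth data without perturbation. They fail on every time interval, and SKEW and ROT fail even in the weak topology (Theorem \ref{every}). On almost every periodic mesh the exponential dependence on the Reynolds number is a true property of these two schemes (Theorem \ref{gronwall}).

The proof rests on one more conservation law, that of phase space volume. Fourier truncations of the Euler equations preserve volume \cite{Lee}. We show that finite element schemes change it at a rate determined by a vector field $\theta_h$, which we call the drift of the mesh. Following volumes by a trace formula is standard in the theory of attractors \cite{CFT}, and estimating the set of orbits that stay near a given one by a Jacobian is standard in hyperbolic dynamics \cite{BR}. What makes these ideas effective here is that the divergence of a quadratic vector field is affine. Closeness in $L^2$ therefore controls it, and the solution never has to be linearized.

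Section 2 fixes notation and introduces a two-parameter family of nonlinearities. Section 3 states the three theorems and derives them from a proposition on the drift. Section 4 proves that proposition.

\section{Notation and preliminaries}

Let $\Omega$ be a rectangular flat torus, the unit torus unless stated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\cS$ for the Fr\'echet space of $C^\infty$ divergence-free fields. The elements considered are the Taylor--Hood pairs
\begin{itemize}
\item[(Q)] $\mathbb Q_k/\mathbb Q_{k-1}$ on multilinear images of the unit cube, for any $k\ge2$ and $d=2,3$;
\item[(P)] $\mathbb P_2/\mathbb P_1$ on triangles.
\end{itemize}
Meshes come in sequences with $h\to0$ and are quasi-uniform: the cell maps $\Psi$ satisfy $|D\Psi|\le Ch$ and $\det D\Psi\ge h^d/C$. Constants $c,C>0$ never depend on $h,\nu,\gamma$. Let $X_h^d$ and $Q_h$ be the velocity and pressure spaces, and
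\[
V_h=\{v\in X_h^d:\ (v,\nabla q)=0\ \ \forall q\in Q_h\},\qquad N_h=\dim V_h\le Ch^{-d}.
\]
We denote by $\Pi$ and $P_h$ the $L^2$ projections onto $X_h$ (componentwise) and $V_h$, and by $I_h$ nodal interpolation.

We use the inf-sup condition in the form of Bercovier and Pironneau \cite{BP},
\begin{equation}\label{infsup}
\|\Pi\nabla q\|\ge c\|\nabla q\|\qquad\forall q\in Q_h .
\end{equation}
To prove it, define on each cell, in the cases (Q) and (P) respectively,
\begin{equation}\label{test}
v=\sum_i\hat x_i(1-\hat x_i)\,\hat\partial_iq\;\hat\partial_i\Psi,\qquad
v=\sum_{i<j}\lambda_i\lambda_j\,(t_{ij}\cdot\nabla q)\,t_{ij}.
\end{equation}
Here $\hat x$ are reference coordinates, $\lambda_i$ barycentric coordinates and $t_{ij}$ edge vectors. On a face, $v$ depends only on the restrictions of $q$ and $\Psi$ to that face. Hence $v\in X_h^d$, and $v$ vanishes on every face where $q$ does. Moreover $(v,\nabla q)\ge ch^2\|\nabla q\|^2$ and $\|v\|\le Ch^2\|\nabla q\|$, which gives \eqref{infsup}.

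The \emph{uniform mesh} consists of unit cubes in case (Q), and of unit squares cut in the direction $(1,1)$ in case (P). A mesh is \emph{$\varepsilon$-uniform} if each cell arises from a translate of a cell of the uniform mesh, scaled by $h$, by moving its vertices by at most $\varepsilon h$. We always take $\varepsilon$ small, so that such meshes are quasi-uniform.

A \emph{pattern} $\cP$ is a mesh of $\R^d$ with the connectivity of the uniform mesh and with vertices
\[
(\rho_1j_1,\dots,\rho_dj_d)+\zeta_j,\qquad j\in\mathbb Z^d,
\]
where $\zeta_j$ has period $6$ in each index. The parameters $(\rho,\zeta)$ that give a mesh with positive Jacobians form a finite-dimensional open set. Let $\cZ$ be the connected component of the uniform mesh. ``Almost every pattern'' refers to Lebesgue measure on $\cZ$.

\subsection{A parameterized nonlinearity}

The vector expressions that are bilinear in $u$ and $\nabla u$, have constant coefficients, and are invariant under orthogonal changes of coordinates are spanned by three contractions. Those consistent with \eqref{nse}, up to a change of pressure, are
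\[
NL(u)=(u\cdot\nabla)u+\alpha(\div u)u+\tfrac\beta2\nabla|u|^2 .
\]
The convective form (CONV), SKEW, ROT, CONS and EMAC correspond to $(\alpha,\beta)=(0,0)$, $(\frac12,0)$, $(0,-1)$, $(1,0)$ and $(1,1)$. For Lipschitz fields $v,w$ and constant $U$, integration by parts gives
\begin{align}
(NL(v),v)&=\tfrac12(2\alpha-\beta-1)(\div v,|v|^2),\label{en}\\
(NL(v),U)&=(\alpha-1)(\div v,U\cdot v),\label{mom}\\
(NL'(w)v,v)&=(\alpha-\beta)(\div v,w\cdot v)+(v\cdot\nabla w,v)+(\alpha-\tfrac12)(\div w,|v|^2),\label{lin}
\end{align}
where $NL'(w)$ is the derivative of $NL$ at $w$. Thus a form \emph{conserves energy} if $2\alpha-\beta=1$ and \emph{conserves momentum} if $\alpha=1$. Only EMAC does both. A form that does exactly one of the two has $\alpha\ne\beta$.

The Galerkin method, with a grad-div parameter $\gamma\ge0$, seeks $u_h(t)\in V_h$ with
\begin{equation}\label{scheme}
(\partial_tu_h,v)+(NL(u_h),v)+\nu(\nabla u_h,\nabla v)+\gamma(\div u_h,\div v)=0\qquad\forall v\in V_h .
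\end{equation}
We write this as $\partial_tu_h=F(u_h)$, with flow $\Phi_t$. The \emph{standard initial value} is $u_h(0)=P_hI_hu_0$. For $w\in L^2$ put
\[
E_T(u_h,w)=\frac1T\int_0^T\|u_h(t)-w\|\,dt ,
\]
with $E_T=\infty$ if $u_h$ blows up in $[0,T]$. For fixed $h$ we have $\frac d{dt}\|u_h\|\le C_h\|u_h\|^2$, so bounds on $E_T$, $\|u_h(0)\|$ and $\|w\|$ give a bound on $\max_{[0,T]}\|u_h\|$. Consequently $E_T$ is lower semicontinuous in $(u_h(0),w)$.

\section{Convergence under $\div u_h\neq0$ and the role of the EMAC form}

Throughout, one of the elements (Q), (P) is fixed. Our first result is the equivalence.

\begin{Theorem}\label{equiv}
For a form that conserves energy or momentum, the following are equivalent.
\begin{itemize}
\item[(i)] It conserves both, that is, it is EMAC.
\item[(ii)] For every smooth Euler solution $u$ on an interval $[0,T]$ and every quasi-uniform mesh sequence, the solutions of \eqref{scheme} with $\nu=\gamma=0$ and standard initial values converge to $u$ in $L^1(0,T;L^2)$.
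\item[(iii)] The same holds in $L^\infty(0,T;L^2)$, for all $\nu_h,\gamma_h\to0$.
\end{itemize}
\end{Theorem}

The failure of (ii) is not confined to special flows or badly shaped cells.

\begin{Theorem}\label{every}
For every $\varepsilon>0$ there is a sequence of $\varepsilon$-uniform meshes with the following property. Let $\alpha\ne\beta$ and $\nu_h+\gamma_h=o(h)$. Then there is $c>0$ such that
\begin{equation}\label{loss}
\limsup_{h\to0}E_T(u_h,u_0)\ge c\|u_0\|_{L^1}\qquad\text{for all }T>0
\end{equation}
in each of two situations.
\begin{itemize}
\item[(a)] For each $u_0\in\cS$, almost surely, if $u_h(0)=P_hI_hu_0+z_h$ with $z_h$ uniformly distributed in the ball of radius $r_h=\exp(-h^{-1/2})$ in $V_h$.
\item[(b)] For all $u_0$ in a residual subset of $\cS$, with standard initial values.
\end{itemize}
If $u_0\neq0$, then in these situations $u_h$ does not converge in $L^1(0,T;L^2)$, for any $T$, to any $u$ that attains $u_0$ strongly as $t\to0$. If the form conserves energy, $u_h$ does not even converge weakly in $L^2((0,T)\times\Omega)$ to any $u$ that attains $u_0$ weakly.
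\end{Theorem}

So for SKEW and ROT the sequence $u_h$ converges to no weak solution of the initial value problem.

The third result concerns positive viscosity. A constant field $U$ solves both \eqref{nse} and \eqref{scheme} exactly, and all its approximation errors vanish. An error estimate of the usual type therefore reduces to
\begin{equation}\label{K}
\|u_h(t)-U\|\le K(t)\,\|u_h(0)-U\| .
\end{equation}
Given a pattern $\cP$, take for $\Omega$ its period torus and use the meshes $h\cP$ with $1/h\in\mathbb N$. Let $K(t)$ be the least constant for which \eqref{K} holds for all these $h$ and all $u_h(0)\in V_h$.

\begin{Theorem}\label{gronwall}
Let the form conserve energy but not momentum. For almost every pattern there are a unit vector $U$ and $c>0$ such that, for all sufficiently small $\mu=\nu+\gamma>0$ and all $t>0$,
\[
\exp(ct/\mu)\le K(t)\le\exp\big((\alpha-1)^2t/(4\mu)\big).
\]
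For EMAC, $K(t)\le1$.
\end{Theorem}

The proofs occupy the next four subsections.

\subsection{Phase space volume and the drift}

Let $\{\phi_j\}$ be an $L^2$-orthonormal basis of $V_h$. The \emph{drift} of the mesh is the vector field
\[
\theta_h=h^{d+1}\sum_{j=1}^{N_h}(\div\phi_j)\,\phi_j ,
\]
which does not depend on the basis. By \eqref{mom}, $(\alpha-1)(\theta_h,U)$ is a positive multiple of the momentum defect $(NL(v),U)$ averaged over the unit sphere of $V_h$. The next lemma shows that the same field governs $\Div F=\tr F'$.

\begin{Lemma}\label{trace}
We have $\|\theta_h\|_{L^\infty}\le C$. There is a constant $C_1$ such that, for all $v\in V_h$ and $w\in\cS$,
\[
\big|h^{d+1}\Div F(v)-(\beta-\alpha)(\theta_h,w)\big|\le C_1\Big(\|v-w\|+h\|\nabla w\|_{L^\infty}+\frac{\nu+\gamma}h\Big).
\]
\end{Lemma}

\begin{proof}
For a linear functional $\ell$ on $V_h$ we have $\sum_j|\ell(\phi_j)|^2=\|\ell\|^2$. The inverse inequalities therefore give
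\begin{equation}\label{point}
\sum_j|\phi_j(x)|^2\le Ch^{-d},\qquad\sum_j|\nabla\phi_j(x)|^2\le Ch^{-d-2}
\end{equation}
for almost every $x$. This bounds $\theta_h$. Next,
\[
\Div F(v)=-\sum_j\Big[(NL'(v)\phi_j,\phi_j)+\nu\|\nabla\phi_j\|^2+\gamma\|\div\phi_j\|^2\Big].
\]
The last two terms contribute at most $C(\nu+\gamma)h^{-d-2}$. The first is linear in $v$, and we split $v=w+(v-w)$. By \eqref{lin}, the contribution of $w$ is $(\beta-\alpha)h^{-d-1}(\theta_h,w)$, up to an error $Ch^{-d}\|\nabla w\|_{L^\infty}$. For $v-w$, move all derivatives in \eqref{lin} onto $\phi_j$. By \eqref{point} its contribution is at most
\[
C\int_\Omega|v-w|\sum_j|\phi_j||\nabla\phi_j|\le Ch^{-d-1}\|v-w\|.\qedhere
\]
\end{proof}

The following facts about the drift are proved in Section 4.

\begin{Proposition}\label{drift}
There is a real analytic map $\theta:\cZ\to\R^d$ with these properties.
\begin{itemize}
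\item[(a)] On any sequence of meshes $h\cP$ of a torus, $\theta_h\to\theta(\cP)$ weak-$*$ in $L^\infty$.
\item[(b)] For every $U\ne0$, we have $\theta(\cP)\cdot U\ne0$ for almost every pattern.
\item[(c)] For every $\varepsilon>0$ there are a sequence of $\varepsilon$-uniform meshes of the unit torus and $c>0$ such that $\limsup_h(\theta_h,w)\ge c\|w\|_{L^1}$ for all $w\in L^1(\Omega)^d$.
\end{itemize}
\end{Proposition}

\subsection{Loss of every flow}

We first prove a criterion that applies to an arbitrary mesh sequence.

\begin{Proposition}\label{crit}
Let $\nu_h+\gamma_h=o(h)$, and put $A(w)=\limsup_h(\beta-\alpha)(\theta_h,w)$. In the situations (a) and (b) of Theorem \ref{every},
\[
\limsup_{h\to0}E_T(u_h,u_0)\ge\frac{A(u_0)}{20C_1}\qquad\text{for all }T>0 .
\]
\end{Proposition}

\begin{proof}
Since $TE_T$ increases with $T$, it suffices to treat each rational $T$ separately. We may assume $A(u_0)>0$. Put $a=A(u_0)/5$ and $\delta=a/(2C_1)$. Restrict $h$ to a subsequence on which $(\beta-\alpha)(\theta_h,u_0)\ge4a$. For small $h$, Lemma \ref{trace} gives
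\begin{equation}\label{expand}
h^{d+1}\Div F(v)\ge3a-C_1\|v-u_0\|\qquad\forall v\in V_h .
\end{equation}

\emph{Step 1: few solutions stay near $u_0$.} Let $\cB$ be the closed set of initial values in $V_h$ whose solutions satisfy $E_T(u_h,u_0)\le\delta$. For $z\in\cB$ and $T/2\le t\le T$, Liouville's formula and \eqref{expand} yield
\[
\log\det D\Phi_t(z)=\int_0^t\Div F(\Phi_sz)\,ds\ge h^{-d-1}(3at-C_1T\delta)\ge aTh^{-d-1}.
\]
Let $\cB_t=\{z\in\cB:\|\Phi_tz-u_0\|\le4\delta\}$. Write $|\cdot|$ for Lebesgue measure on $V_h$ and $B_r$ for a ball of radius $r$ in $V_h$. The map $\Phi_t$ is injective and sends $\cB_t$ into a ball of radius $4\delta$, so
\[
|\cB_t|\le\exp(-aTh^{-d-1})\,|B_{4\delta}| .
\]
By Chebyshev's inequality, each $z\in\cB$ lies in $\cB_t$ for a set of $t\in[T/2,T]$ of measure at least $T/4$. Integration in $t$ gives $|\cB|\le2\exp(-aTh^{-d-1})|B_{4\delta}|$. Since $N_h\log(4\delta/r_h)\le Ch^{-d-1/2}$, for small $h$ we obtain
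\begin{equation}\label{small}
|\cB|\le\exp\big(-\tfrac12aTh^{-d-1}\big)\,|B_{r_h}| .
\end{equation}

\emph{Step 2: random perturbations.} In situation (a), the probability that $E_T\le\delta$ is bounded by the exponential factor in \eqref{small}. Thin out the subsequence so that these factors are summable. By the Borel--Cantelli lemma, almost surely $E_T>\delta=A(u_0)/(10C_1)$ for all small $h$ in it.

\emph{Step 3: generic data.} Every $z\in V_h$ is the interpolant of some $w_z\in\cS$ with
\begin{equation}\label{lift}
\|w_z\|_{C^m}\le C_mh^{-m-d/2}\|z\|\qquad\text{for all }m .
\end{equation}
Indeed, fix smooth divergence-free fields $W_1,\dots,W_d$ supported in the unit ball, with $W_i(0)$ the $i$th unit vector. Take for $w_z$ the sum of $z_i(x_*)W_i((x-x_*)/(ch))$ over $i$ and over the nodes $x_*$. Here $c$ is so small that different nodes have disjoint supports.

For $l,n\in\mathbb N$, let $\mathcal F_{T,l,n}$ be the set of $u_0\in\cS$ such that $A(u_0)\ge1/l$ and the solutions with standard initial values satisfy $E_T(u_h,u_0)\le A(u_0)/(20C_1)$ for all $h\le1/n$. The function $A$ is Lipschitz on $L^2$ and $E_T$ is lower semicontinuous, so this set is closed.

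Suppose $u_0$ is an interior point. By \eqref{small}, for small $h$ in the subsequence there is $z\in V_h$ with $\|z\|\le r_h$ and $P_hI_hu_0+z\notin\cB$. This is the standard initial value of $u_0+w_z$, and $w_z\to0$ in $\cS$ by \eqref{lift}. So $u_0+w_z\in\mathcal F_{T,l,n}$ for small $h$, and the corresponding solution satisfies
\[
\delta<E_T(u_h,u_0)\le\frac{A(u_0+w_z)}{20C_1}+\|w_z\|\longrightarrow\frac\delta2 ,
\]
a contradiction. The countably many sets $\mathcal F_{T,l,n}$ are therefore nowhere dense, and the assertion holds outside their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
On the meshes of Proposition \ref{drift}(c) we have $A(w)\ge c|\beta-\alpha|\,\|w\|_{L^1}$. So \eqref{loss} follows from Proposition \ref{crit}.

If $u_h\to u$ in $L^1(0,T;L^2)$ and $u(t)\to u_0$ in $L^2$, then $\lim_hE_{T'}(u_h,u_0)$ tends to zero with $T'$. This contradicts \eqref{loss}. If the form conserves energy, then $\|u_h(t)\|\le\|u_h(0)\|\le\|u_0\|+o(1)$, and hence
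\[
E_{T'}(u_h,u_0)^2\le\frac2{T'}\int_0^{T'}(u_0-u_h,u_0)\,dt+o(1).
\]
If $u_h$ converged weakly to $u$, the average of $(u_0-u,u_0)$ over every interval $(0,T')$ would be at least $\frac12c^2\|u_0\|_{L^1}^2$. Thus $u$ could not attain $u_0$ weakly.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (iii) implies (ii). If (i) fails, then $\alpha\ne\beta$. By Baire's theorem, Theorem \ref{every}(b) applies to some $u_0\neq0$. This datum generates a smooth Euler solution for a short time \cite{EM}, so (ii) fails.

That (i) implies (iii) is essentially known \cite{OR,GJN}, and we include the short argument. Put $v=P_hu$. We have $\Pi u-v=\Pi\nabla q$ for some $q\in Q_h$. By \eqref{infsup},
\[
\|\Pi u-v\|^2=(\Pi u-u,\nabla q)\le C\|\Pi u-u\|\,\|\Pi u-v\| .
\]
Hence $\|u-v\|\le Ch^3$. Inverse inequalities give $\|\nabla(u-v)\|\le Ch^2$ and $\|\nabla v\|_{L^\infty}\le C$, so $\|NL(u)-NL(v)\|\le Ch^2$.

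Let $e=u_h-v$ and $\hat p=p-\frac12|u|^2$, and let $S$ be the sum of the viscous and grad-div forms. Since $u_t+NL(u)+\nabla\hat p=0$,
\[
\tfrac12\tfrac d{dt}\|e\|^2+(NL(v+e)-NL(v),e)+S(v+e,e)=(NL(u)-NL(v),e)+(\nabla(\hat p-I_h\hat p),e),
\]
where $I_h\hat p\in Q_h$. By \eqref{en} and \eqref{lin} with $\alpha=\beta=1$, the nonlinear term on the left equals $(e\cdot\nabla v,e)+\frac12(\div v,|e|^2)$, which is bounded by $C\|e\|^2$. Also $S(v+e,e)\ge-\frac14S(v,v)\ge-C(\nu+\gamma)$, and the right side is at most $Ch\|e\|$. Gronwall's lemma gives $\max_{[0,T]}\|u_h-u\|\le C(h+\sqrt{\nu+\gamma})$.
\end{proof}

\subsection{The Gronwall constant}

\begin{proof}[Proof of Theorem \ref{gronwall}]
Put $e=u_h-U$. For an energy conserving form, \eqref{en} and \eqref{mom} give
\[
\tfrac12\tfrac d{dt}\|e\|^2+\nu\|\nabla e\|^2+\gamma\|\div e\|^2=(\alpha-1)(\div e,U\cdot e).
\]
On the torus $\|\div e\|\le\|\nabla e\|$. Young's inequality yields the upper bound, and also the claim for EMAC.

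By Proposition \ref{drift}, for almost every pattern we can choose a unit vector $U$ such that $(\beta-\alpha)(\theta_h,U)$ tends to a number $3a>0$. For small $\mu$ there is $h$ with $1/h\in\mathbb N$ and $C_1\mu/a\le h\le2C_1\mu/a$. Lemma \ref{trace} with $v=w=U$ gives $\Div F(U)\ge ah^{-d-1}$. Since $U$ is an equilibrium,
\[
K(t)\ge\|D\Phi_t(U)\|\ge\big(\det D\Phi_t(U)\big)^{1/N_h}=\exp\big(t\Div F(U)/N_h\big)\ge\exp(ct/\mu).\qedhere
\]
\end{proof}

\subsection{Discussion}

The meshes of Theorem \ref{every} are designed to defeat all flows at once. Plain refinement of one pattern already defeats a half-space of flows. On the meshes $h\cP$,
\[
A(u_0)=(\beta-\alpha)\,\theta(\cP)\cdot\int_\Omega u_0\,dx ,
\]
and $\theta(\cP)\ne0$ for almost every $\cP$. Proposition \ref{crit} gives divergence whenever $A(u_0)>0$.

Exactly uniform meshes are invariant under a point reflection, so $\theta(\cP)=0$ and our argument says nothing about them. The constant $c$ in \eqref{loss} becomes small as $\varepsilon\to0$. The argument is also silent on the line $\alpha=\beta$. Apart from EMAC, the forms on this line conserve neither energy nor momentum, and CONV is one of them.

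\section{The drift of Taylor--Hood meshes}

We now prove Proposition \ref{drift}. The drift of a pattern is analytic in the vertices, so it suffices to show that it is nonzero for one pattern, however distorted. We reach such a pattern in a limit where the drift can be evaluated exactly.

\subsection{Bloch decomposition and analyticity}

Let $Y$ be a period cell of $\cP$, made of mesh cells. For $\xi\in[-\pi,\pi]^d$, let $X(\xi)$ and $Q(\xi)$ consist of the complex finite element functions that are multiplied by $e^{i\xi_l}$ under the $l$th period translation. Inner products are now Hermitian and taken over $Y$. Let $V(\xi)$ be the orthogonal complement of $\Pi\nabla Q(\xi)$ in $X(\xi)^d$, and define $\tau(\xi)\in\R^d$ by
\[
\tau(\xi)\cdot U=\text{the trace on $V(\xi)$ of the Hermitian form }\ v\mapsto\Re(\div v,U\cdot v).
\]
This form vanishes on fields with a single nonzero component, so its trace on $X(\xi)^d$ is zero.

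Let $\mathsf M$, $\mathsf B$, $\mathsf C$ be the matrices of the inner product on $X(\xi)^d$, of $(\nabla q,v)$, and of this form. The proof of \eqref{infsup} applies to $Q(\xi)$ with a constant independent of $\xi$. So $\mathsf B$ is injective for $\xi\ne0$, and
\begin{equation}\label{tau}
\tau(\xi)\cdot U=-\tr\big[(\mathsf B^*\mathsf M^{-1}\mathsf B)^{-1}\mathsf B^*\mathsf M^{-1}\mathsf C\mathsf M^{-1}\mathsf B\big].
\end{equation}
In particular, $\tau$ depends continuously on $(\mathsf M,\mathsf B,\mathsf C)$ as long as $\mathsf M>0$ and $\mathsf B$ is injective. It is bounded, by the inverse inequality. We define
\[
\theta(\cP)=|Y|^{-1}\,\overline\tau,\qquad\text{where $\overline\tau$ is the mean of $\tau$ over }\xi .
\]

On a torus meshed by $h\cP$, the complexification of $V_h$ is, after rescaling, the orthogonal sum of the spaces $V(\xi)$ over a regular grid of $\xi$. Hence the mean of $\theta_h$ is a Riemann sum for $\theta(\cP)$. Since $\theta_h$ is bounded and $hY$-periodic, part (a) follows. It shows that $\theta(\cP)$ does not depend on the choice of $Y$. The map $\theta$ also commutes with point reflection and with permutations of the coordinates.

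The entries of $\mathsf M,\mathsf B,\mathsf B^*,\mathsf C$ are polynomials in $(\rho,\zeta)$. Fix $\cP_0\in\cZ$. Use the nodal basis of $X(\xi)$, and a basis of $Q(\xi)$ that is orthonormal for $\|\nabla q\|$ on $\cP_0$. As $\mathsf B$ involves $q$ only through its reference gradients, the coefficients of these polynomials are bounded uniformly in $\xi\neq0$. So are $\mathsf M^{-1}$ and, by \eqref{infsup}, $(\mathsf B^*\mathsf M^{-1}\mathsf B)^{-1}$ at $\cP_0$. Thus \eqref{tau} is holomorphic and uniformly bounded in a complex neighborhood of $\cP_0$ that does not depend on $\xi$. Therefore $\theta$ is real analytic.

\subsection{Reduction to a strip}

Let $d=2$, with coordinates $(x,y)$. A \emph{strip} $S$ consists of one or two columns of cells and is periodic in $y$. In case (Q) its rows are bounded by horizontal lines, and in case (P) its columns are bounded by vertical lines. For a phase $\xi\in[-\pi,\pi]$ in $y$, let $X_S$ and $Q_S$ be the Bloch spaces of functions \emph{vanishing on $\partial S$}. Define $\tau_S(\xi)$ from them as above. The corresponding matrix $\mathsf B$ is injective, because the field \eqref{test} vanishes on $\partial S$ when $q$ does.

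Let $\cP_L$ be obtained by repeating $S$ with horizontal period $L$ and filling each gap with a single column $W$. The cells of $W$ are trapezoids in case (Q), and triangles with a vertical edge in case (P).

\begin{Lemma}\label{strip}
As $L\to\infty$, $\ |Y|\,\theta(\cP_L)\to\overline{\tau_S}$, where $Y$ is the period cell made of one period of $S$ and of $W$.
\end{Lemma}

\begin{proof}
Multiply by $L^{-1/2}$ all velocity and pressure basis functions whose nodes lie in the closure of $W$. The other basis functions span $X_S$ and $Q_S$. After $x$ is divided by $L$, the column $W$ converges to a column $\hat W$ with vertical sides.

The entries of $\mathsf M,\mathsf B,\mathsf C$ that couple the two groups are $O(L^{-1/2})$. Within the second group they are those of the strip. Within the first group they converge to the corresponding integrals over $\hat W$, with all $x$-derivatives deleted. In particular, the limiting constraint on $\hat W$ is $(v_2,\partial_yq)_{\hat W}=0$.

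This limit of $\mathsf B$ is injective when $\xi_2\ne0$. Indeed, suppose $\partial_yq$ is orthogonal to all scalar velocity functions on $\hat W$. Testing with the vertical terms of \eqref{test} gives $\partial_yq=0$, and then $q=0$.

So $\tau(\xi)$ converges to $\tau_S(\xi_2)$ plus a trace on $\hat W$. The limiting velocity space on $\hat W$ is the product of a space for $v_1$ and a space for $v_2$. The limiting form $\Re(\partial_yv_2,U\cdot v)_{\hat W}$ vanishes on each factor, so this trace is zero. Finally, the inverse inequality, and with it the bound on $\tau$, is uniform in $L$. Dominated convergence finishes the proof.
\end{proof}

The strips below are symmetric under $x\mapsto-x$, so the first component of $\tau_S$ vanishes. Put $D_x=\Pi\partial_x$ and $D_y=\Pi\partial_y$, where $\Pi$ now projects onto $X_S$. Let $\{q_j\}$ be a basis of $Q_S$ for which the fields $\Pi\nabla q_j$ are orthonormal. By \eqref{tau}, the second component is
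\begin{equation}\label{tau2}
\tau_{S,2}=-\Re\sum_j(\partial_xD_xq_j,D_yq_j)=\Re\sum_j(D_xD_yq_j,D_xq_j).
\end{equation}
We show in each case that its mean is positive.

\subsection{Quadrilaterals of every degree}

Let one period in $y$ consist of three rows of heights $\eta,\eta,1$, where $\eta=1/(6k)$. Let $a(y)$ be continuous and periodic, with slope $1$ on the two short rows and slope $-2\eta$ on the tall row. For small $\kappa,\delta>0$ put
\[
H=1+\kappa a,\qquad S=\{|x|\le\delta H(y)\},\qquad s=\frac{x}{\delta H(y)}\in[-1,1].
\]
We use one column if $k\ge3$, and two columns separated by $x=0$ if $k=2$.

In the variables $(s,y)$ we have $X_S=X^0\otimes X^1$ and $Q_S=Q^0\otimes Q^1$. Here $X^0,Q^0$ are the spaces of degree $k$ and $k-1$ on $[-1,1]$ that vanish at $\pm1$, and $X^1,Q^1$ are the Bloch spaces in $y$. The measure is $\delta H\,ds\,dy$. Let $\Pi^0$ be the $L^2$ projection onto $X^0$, and $\Pi^H$ the projection onto $X^1$ for the inner product $(\cdot,\cdot)_H$ of $L^2(H\,dy)$. With
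\[
D=\Pi^0\partial_s,\qquad G=\Pi^0s\partial_s,\qquad J=\Pi^HH^{-1},
\]
the chain rule gives
\[
D_x=\delta^{-1}D\otimes J,\qquad D_y=I\otimes\Pi^H\partial_y-G\otimes\Pi^H(H'/H).
\]

The operator $J$ is positive and self-adjoint on $X^1$ for $(\cdot,\cdot)_H$. The operator $D$ is injective on $Q^0$, as one sees by testing $p'$ with $p'$ times the quadratic cell bubbles. So as $\delta\to0$, the sum \eqref{tau2} converges, uniformly in $\xi$, to the same sum with $D_xq_j$ orthonormal. Choose bases $p_i$ of $Q^0$ and $\psi_j$ of $Q^1$ with $Dp_i$ orthonormal in $L^2$ and $J\psi_j$ orthonormal in $L^2(H\,dy)$. The limit is
\begin{equation}\label{lim}
\Re\sum_j\Big[n\,(\psi_j',J^2\psi_j)_H-r\,(H'\psi_j/H,J^2\psi_j)_H\Big],\qquad
n=\dim Q^0,\quad r=\sum_i(DGp_i,Dp_i).
\end{equation}

On $X^1$, $J$ is the inverse of the unweighted compression of multiplication by $H$. For $\psi\in Q^1$ we have $a\psi\in X^1$, and hence $J^2\psi=\psi-2\kappa a\psi+O(\kappa^2)$. It follows that
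\[
\Re(\psi',J^2\psi)_H=\frac\kappa2\int a'|\psi|^2+O(\kappa^2),\qquad
(H'\psi/H,J^2\psi)_H=\kappa\int a'|\psi|^2+O(\kappa^2).
\]
Thus \eqref{lim} equals, uniformly in $\xi$,
\[
\kappa\Big(\frac n2-r\Big)\sum_j\int a'|\psi_j^0|^2\,dy+O(\kappa^2),
\]
where $\{\psi_j^0\}$ is any $L^2$-orthonormal basis of $Q^1$. This space has dimension $3(k-1)$, and we may take $\psi_1^0$ supported in the two short rows. So the sum is at least $1-6\eta(k-1)=1/k$. It remains to show that $n/2-r>0$.

\emph{The case $k=2$.} Here $n=1$ and $Q^0$ is spanned by $p=1-|s|$. The function $Dp$ is odd and $Gp$ is even. On $(0,1)$,
\[
Dp=-5s(1-s),\qquad Gp=-s+\tfrac13(10s^2-8s+1).
\]
On this interval $\int(Gp)'Dp=5/18$ and $\int(Dp)^2=5/6$. So $r=1/3$ and $n/2-r=1/6$.

\emph{The case $k\ge3$.} Here $n=k-2$ and $r=\tr(RG)$, where $R$ is the projection of $X^0$ onto $Q^0$ defined by $(D(f-Rf),Dp)=0$ for all $p\in Q^0$. Let $L_j$ be the Legendre polynomials. Integration by parts shows that $L_k'$ and $L_{k+1}'$ are orthogonal to $X^0$. The kernel of $R$ is spanned by
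\[
z=L_k-1\quad(k\text{ even}),\qquad z=s-L_k-\frac{L_k-L_{k-2}}{2k-1}\quad(k\text{ odd}).
\]
Indeed, in the first case $Dz=0$. In the second case $Dz=1-L_{k-1}$, which is orthogonal to $p'$ for all $p\in Q^0$.

Let $\lambda(f)$ be the coefficient of $L_k$ in $f$. It vanishes on $Q^0$, so $(I-R)f=\lambda(f)z/\lambda(z)$. Since $(Gf,f)=-\frac12\|f\|^2$, we have $\tr G=-(k-1)/2$, and therefore
\[
r=-\frac{k-1}2-\frac{\lambda(Gz)}{\lambda(z)} .
\]
By parity, $Gz=sz'-z'(1)L'_{k+1}/L'_{k+1}(1)$. We also have $\lambda(sz')=k\lambda(z)$, $\lambda(L_{k+1}')=2k+1$ and $L'_{k+1}(1)=(k+1)(k+2)/2$. Hence
\[
\frac n2-r=2k-\frac32-\frac{2(2k+1)}{(k+1)(k+2)}\,\frac{z'(1)}{\lambda(z)} .
\]
The quotient $z'(1)/\lambda(z)$ equals $k(k+1)/2$ for even $k$, and $(k+1)(2k-1)/4$ for odd $k$. This gives
\[
\frac n2-r=\frac{3(k-2)}{2(k+2)}\quad(k\ge4\text{ even}),\qquad
\frac n2-r=\frac{5(k-1)}{2(k+2)}\quad(k\text{ odd}).
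\]
Both are positive. Choosing first $\kappa$ and then $\delta$ small, we obtain $\tau_{S,2}>0$ for all $\xi$.

\subsection{Triangles}

Let $S=[-1,1]\times\R$. Its right column consists of the triangles $T_1$, with vertices $(0,0),(0,1),(1,1)$, and $T_2$, with vertices $(0,0),(1,0),(1,1)$, and their vertical translates. The left column is the mirror image. It arises from the uniform mesh by sliding the line $x=-1$ up by one unit.

With $\omega=e^{i\xi}$, the space $Q_S$ is spanned by the function with $q(0,j)=\omega^j$. Its gradient is $(-\omega,\omega-1)$ on $T_1$ and $(-1,0)$ on $T_2$. The function $f=D_yq$ is even in $x$ and $g=D_xq$ is odd, so both can be computed on the right column. Let $f_1,\dots,f_4$ and $g_1,\dots,g_4$ be their values at $(0,0)$, $(0,\frac12)$, $(\frac12,\frac12)$, $(\frac12,0)$. Then $g_1=g_2=0$. The $\mathbb P_2$ mass matrix, multiplied by $360$, gives
\[
\begin{pmatrix}
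18-\omega-\bar\omega&0&-4\bar\omega&-4\omega\\
0&32&16&16\omega\\
-4\omega&16&64&16(1+\omega)\\
-4\bar\omega&16\bar\omega&16(1+\bar\omega)&64
\end{pmatrix}
\begin{pmatrix}f_1\\f_2\\f_3\\f_4\end{pmatrix}
=60(\omega-1)\begin{pmatrix}0\\1\\1\\\bar\omega\end{pmatrix}.
\]
The pair $(g_3,g_4)$ solves the lower right $2\times2$ block with right side $-60(1+\omega,\,2)^T$.

Write $\chi=e^{i\xi/2}=\mathsf c+i\mathsf s$ and $m=\mathsf s^2$, and set
\[
\Delta=\tfrac15(104+36m+16m^2),\qquad b=16+19m+4m^2+i\mathsf c\mathsf s(17+4m).
\]
Substitution confirms that
\begin{gather*}
(f_1,f_2,f_3,f_4)=\frac{i\mathsf s}\Delta\big(8\mathsf c(1+2m),\ \chi(62+8m+8m^2),\ \chi b,\ \bar\chi\bar b\big),\\
(g_3,g_4)=-\frac{15}{4(3+m)}\,(\mathsf c\chi,\ 1+m).
\end{gather*}
Integration over the two triangles gives
\begin{align*}
90\int_{T_1\cup T_2}f\,\overline{\partial_xg}={}&\bar g_3\big[(9-3\omega)f_1+24f_2+12(\omega-1)f_4\big]\\
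&+\bar g_4\big[18f_1+12\bar\omega f_2+12(1-\bar\omega)f_3\big].
\end{align*}
Inserting the values, we find
\[
\Re\int_{T_1\cup T_2}f\,\overline{\partial_xg}=-\frac{3m(1-m)(1+7m)}{(3+m)\Delta}.
\]
By \eqref{tau2}, $\tau_{S,2}$ is this number times $-2/(\|f\|^2+\|g\|^2)$. It is positive for $0<|\xi|<\pi$.

\subsection{Hexahedra and generic patterns}

The patterns $\cP_L$ built from the above strips have periods dividing $6$. They lie in $\cZ$, since moving the vertices linearly from the uniform mesh keeps the rows horizontal in case (Q), keeps the columns vertical in case (P), and preserves all orderings. By Lemma \ref{strip}, for $d=2$ the linear span of $\theta(\cZ)$ contains the second unit vector.

For $d=3$, take the product of a planar pattern with uniform layers of thickness $L$, and let $L\to\infty$. After the third coordinate is rescaled, its derivatives drop out of $\mathsf B$ and $\mathsf C$. The limit of $\mathsf B$ is injective if $(\xi_1,\xi_2)\ne0$. Let $X,V$ be the planar Bloch spaces and $X^2_z,Q^2_z$ the velocity and pressure Bloch spaces in the third variable. The limiting velocity space is the orthogonal sum of
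\[
V\otimes Q^2_z,\qquad (X\times X)\otimes(X^2_z\ominus Q^2_z),\qquad\{(0,0,v_3)\}.
\]
The trace vanishes on the last two summands, and $\dim Q^2_z=k-1$. By dominated convergence, $\overline\tau$ tends to $k-1$ times the planar $\overline\tau$, with third component zero. So again the span of $\theta(\cZ)$ contains the second unit vector.

Permuting the coordinates shows that $\theta(\cZ)$ spans $\R^d$. For $U\neq0$, the analytic function $\theta\cdot U$ on the connected set $\cZ$ is therefore not identically zero, and it vanishes only on a null set. This proves part (b).

\subsection{One mesh sequence for all flows}

We need to know that the drift is local.

\begin{Lemma}\label{local}
If two quasi-uniform meshes with the same $h$ share all cells that meet a closed cube $\mathcal K$, then their drifts satisfy $\big|\int_{\mathcal K}(\theta_h-\theta_h')\,dx\big|\le Ch$.
\end{Lemma}

\begin{proof}
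Let $C_0h$ bound the diameters of the supports of the nodal pressure basis functions. The fields in $V_h$ that vanish on all cells within distance $C_0h$ of $\partial\mathcal K$ form a subspace of codimension at most $Ch^{1-d}$. The parts of such a field inside and outside $\mathcal K$ both lie in $V_h$, since no pressure basis function meets both. The space of inside parts is the same for the two meshes.

Choose $\{\phi_j\}$ to contain orthonormal bases of the inside parts and of the outside parts. The first group contributes equally to the two integrals, and the second contributes nothing. Each of the remaining $Ch^{1-d}$ functions contributes at most $Ch^d$, by the inverse inequality.
\end{proof}

By part (b) and continuity, there are patterns $\cP_1,\dots,\cP_d$, arbitrarily close to the uniform mesh, with rational $\rho$ and linearly independent drifts. Fix one of them, $\cP$. Its point reflection $-\cP$ has the same $\rho$, displacements $-\zeta_{-j}$, and drift $-\theta(\cP)$.

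Let $\sigma:\Omega\to\{\pm1\}$ be constant on the dyadic cubes of some generation. There are arbitrarily small $h$ with $1/(6h\rho_l)\in\mathbb N$ for all $l$. For such $h$, give the vertex with index $j$ its position in $h\cP$ if $\sigma(h\rho_1j_1,\dots,h\rho_dj_d)=1$, and its position in $-h\cP$ otherwise. The result is an $\varepsilon$-uniform mesh of the unit torus.

Apply Lemma \ref{local} and part (a) to closed cubes lying in the interior of the dyadic cubes. Since $\theta_h$ is bounded, this gives $\theta_h\to\sigma\theta(\cP)$ weak-$*$ in $L^\infty$.

There are countably many pairs $(\cP_i,\sigma)$. Interleave their meshes into one sequence, with $h$ decreasing to zero, in which every pair occurs infinitely often. Then for $w\in L^1(\Omega)^d$,
\[
\limsup_h(\theta_h,w)\ge\sup_{i,\sigma}\int_\Omega\sigma\,\theta(\cP_i)\cdot w\,dx=\max_i\|\theta(\cP_i)\cdot w\|_{L^1}\ge c\|w\|_{L^1}.
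\]
This is part (c), and the proof of Proposition \ref{drift} is complete.

\section{Conclusions and Future Directions}

For the elements considered, an energy conserving Galerkin method converges to all smooth Euler flows exactly when it also conserves momentum, and raising the polynomial degree does not change this. The average momentum defect acts as a source of phase space volume, and the resulting expansion drives solutions away from the true flow in arbitrarily short time. The table summarizes the outcome.

\begin{center}
\begin{tabular}{l|c|c|c|c|c}
form&$(\alpha,\beta)$&energy&momentum&converges for $\nu=0$&$\log K(t)$\\ \hline
CONV&$(0,0)$&&&not decided&\\
SKEW&$(\frac12,0)$&+&&no&$\asymp t/\nu$\\
ROT&$(0,-1)$&+&&no&$\asymp t/\nu$\\
CONS&$(1,0)$&&+&no&\\
EMAC&$(1,1)$&+&+&yes&$\le0$
\end{tabular}
\end{center}

Several questions remain. We have treated the semi-discrete periodic problem only. Lemma \ref{trace} and Proposition \ref{crit} apply unchanged to Taylor--Hood elements on tetrahedra and of higher degree on triangles, but we have not evaluated their drift. Meshes with zero drift, and the forms with $\alpha=\beta\ne1$, will require a different mechanism.

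\end{document}
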